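\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Epistemic Characterization\\ of Selective Rationalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catonini (2017) showed that Selective Rationalizability describes players who
reason about each other's rationality and, with lower priority, about given
restrictions on beliefs. I derive this theorem, under its original hypotheses,
from one elementary observation. Given a chain of closed sets of strategy-type
pairs, one can assign a type to each strategy so that the projection of every
set in the chain is its inverse image under the assignment. Inverse images
commute with intersections and transport probabilities. So the assignment
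supplies both the passage to the limit and all the types that the proof needs.
The argument uses no auxiliary procedure and no inductive invariant on types,
and it does not use the termination of the elimination. It extends to several
priority levels and to compact strategy sets.

\medskip
\textbf{Keywords:} Forward induction, Strong Belief, Selective
Rationalizability, Epistemic Priority, Type Structures.
\end{abstract}

\section{Introduction}

Ann can stay $Out$, which gives her $2$, or go $In$ and play the following
simultaneous game with Bob.
\[
\begin{array}{|c|c|c|}
\hline
\text{Ann}\backslash\text{Bob} & L & R\\ \hline
U & 3,1 & 0,0\\ \hline
M & 0,0 & 3,1\\ \hline
D & 1,0 & 1,0\\ \hline
\end{array}
\]
Reasoning about rationality eliminates $In.D$ and nothing else. Now give Ann
the theory that $L$ and $R$ are equally likely. If she holds it, she stays
$Out$. A Bob who gives priority to rationality concludes from $In$ that she
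does not hold the theory, and he continues to rule out $D$.

To represent this Bob in a type structure, we have to turn his beliefs about
Ann's strategies into beliefs about her strategies and types. With $Out$ we
should pair a type that satisfies all our hypotheses, on rationality and on the
theory. With $In.U$ and $In.M$ we should pair types that satisfy all the
hypotheses on rationality. With $In.D$ any type will do. One rule covers the
three cases: \emph{pair each strategy with a type that satisfies every
hypothesis compatible with that strategy}. There are infinitely many
hypotheses, but they define nested compact sets, so such a type exists. This
note shows that the rule is all one needs to prove the characterization theorem
of Catonini \cite[Theorem 1]{C17}.

\bigskip

In Sections 2 and 3, I recall the setting and Selective Rationalizability,
which refines a version of Extensive-Form Rationalizability (Pearce \cite{P};
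Battigalli and Siniscalchi \cite{BS02}). In Section 4, I state the theorem. The
obstacle to proving it is that restrictions enter only after infinitely many
orders of strong belief in rationality. From the first step on, one therefore
needs types that have a prescribed first-order belief and strongly believe
infinitely many events about each opponent.

Catonini meets this need with a ``completeness property'' of events, which
quantifies over all assignments of types to the opponents' strategies. He
introduces a generalized elimination procedure and shows by induction that the
property passes from each event to the next. A further argument, based on the
termination of the procedure, carries the property to the limit. The resulting
lemma is then applied twice. The proof given here dispenses with the property,
the generalized procedure, and the construction of types at the limit. The
assignment is chosen for a whole chain of events at once, before any induction.
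What remains is to read off that the projections of the events obey the
recursions that define the solution concepts.

\bigskip

The ingredients have precedents. Transporting a belief along a map from
strategies to types is a standard device, used by Battigalli and Prestipino
\cite{BP} and by Catonini, whose limit step also selects types by compactness.
De Vito \cite{D} extends conditional beliefs by a selection argument for a
different purpose. Matching a strategy with the last compatible event of a
\emph{finite} list goes back to \cite{BS02}, and reflects the best
rationalization principle of Battigalli \cite{B96}. The closest work in method
is Battigalli and Tebaldi \cite{BT}, who obtain a short characterization of
Strong Rationalizability from a generalization of Lubin's extension theorem
\cite{L}. In \cite{BS02} and \cite{BT}, beliefs are lifted along finite chains
and compactness is invoked afterwards. I reverse this order and apply
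compactness first, strategy by strategy. Then chains of any length, one for each
opponent, cost nothing more, and the limit comes from the same
identity.\footnote{My detailed comparison is with the proof in \cite{C17}. I
have not been able to check the proofs in the journal version \cite{C19}, and I
describe the proofs in \cite{BS02} and \cite{BT} from memory.}

\bigskip

In Section 5, I record two extensions, neither of which is needed for the
theorem. Proofs are in the Appendix. The proof of the theorem cites no result
from the literature on games.

\section{Preliminaries}

The setting is that of \cite{C17}: a finite dynamic game with perfect recall
and complete information. The notation is as follows.

\begin{itemize}
\item $I$ is the set of players. For a profile of sets $(X_i)_{i\in I}$, the
products over all players, over all but $i$, and over all but $i$ and $j$ are
$X$, $X_{-i}$, and $X_{-i,j}$.
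\item $H_i$ and $S_i$ are the information sets and the strategies of $i$.
\item $S_j(h)$ and $S_{-i}(h)$ are the strategies of $j$, and the profiles of
the opponents of $i$, that allow the information set $h$.
\item $u_i(\zeta(s))$ is the payoff of $i$ at the terminal history $\zeta(s)$
induced by $s\in S$.
\end{itemize}

Player $i$ holds beliefs on a space $Y$, which is either $S_{-i}$ or
$S_{-i}\times T_{-i}$ for the type spaces of Section 4. At $h\in H_i$ she learns
the event $Y(h)$, equal to $S_{-i}(h)$ or $S_{-i}(h)\times T_{-i}$ respectively.

\begin{definition}
A Conditional Probability System (CPS) on $Y$ is an array
$(\mu(\cdot|h))_{h\in H_i}$ of Borel probability measures such that
$\mu(Y(h)|h)=1$ for all $h$, and
\[
\mu(A|h)\,\mu(Y(h)|h')=\mu(A|h')\quad\text{for all Borel }A\subseteq
Y(h)\subseteq Y(h').
\]
\end{definition}

The set $\Delta^{H_i}(Y)$ of CPS's carries the topology of weak convergence at
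each $h$. For $j\neq i$, a CPS $\mu_i$ on $S_{-i}$ \emph{strongly believes}
$Q\subseteq S_j$ if $\mu_i(Q\times S_{-i,j}|h)=1$ at every $h\in H_i$ with
$Q\cap S_j(h)\neq\emptyset$.

\begin{definition}
The set $\rho(\mu_i)$ of sequential best replies to
$\mu_i\in\Delta^{H_i}(S_{-i})$ consists of the strategies $s_i$ that, at each
$h\in H_i$ with $s_i\in S_i(h)$, maximize
$\sum_{s_{-i}}u_i(\zeta(\,\cdot\,,s_{-i}))\,\mu_i(s_{-i}|h)$ over $S_i(h)$.
\end{definition}

\section{Selective Rationalizability}

Both procedures below are taken from \cite{C17}. In both, strong belief applies
to each opponent separately.

\begin{definition}[Rationalizability]
Put $S_i^0=S_i$. For $n\geq1$, the set $S_i^n$ consists of the $s_i$ for which
some $\mu_i\in\Delta^{H_i}(S_{-i})$ satisfies:
\begin{enumerate}
\item[R1] $s_i\in\rho(\mu_i)$;
\item[R2] $\mu_i$ strongly believes $S_j^q$ whenever $j\neq i$ and $q<n$.
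\end{enumerate}
Put $S_i^\infty=\bigcap_{n\geq0}S_i^n$.
\end{definition}

The theory of player $i$ is a compact set
$\Delta_i\subseteq\Delta^{H_i}(S_{-i})$.

\begin{definition}[Selective Rationalizability]
Put $S_{i,R\Delta}^0=S_i^\infty$. For $n\geq1$, the set $S_{i,R\Delta}^n$
consists of the $s_i$ for which some $\mu_i\in\Delta_i$ satisfies:
\begin{enumerate}
\item[S1] $s_i\in\rho(\mu_i)$;
\item[S2] $\mu_i$ strongly believes $S_{j,R\Delta}^q$ whenever $j\neq i$ and
$q<n$;
\item[S3] $\mu_i$ strongly believes $S_j^q$ whenever $j\neq i$ and
$q\in\mathbb N$.
\end{enumerate}
Put $S_{i,R\Delta}^\infty=\bigcap_{n\geq0}S_{i,R\Delta}^n$.
\end{definition}

These sets may be empty. The proof needs no separate case for this.

\section{Epistemic framework and characterization theorem}

Fix any compact, complete, and continuous type structure.\footnote{The
canonical structure of Battigalli and Siniscalchi \cite{BS99} is an example.}
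That is, each $T_i$ is a nonempty compact metrizable space,
$\Omega_i=S_i\times T_i$, and each belief map
$g_i=(g_{i,h})_{h\in H_i}:T_i\to\Delta^{H_i}(\Omega_{-i})$ is continuous and
onto. Taking marginals on $S_{-i}$ gives the continuous first-order belief map
$f_i:T_i\to\Delta^{H_i}(S_{-i})$. Rationality and the restrictions are the
products $R$ and $[\Delta]$ of the events
\[
R_i=\{(s_i,t_i):s_i\in\rho(f_i(t_i))\},\qquad
[\Delta_i]=\{(s_i,t_i):f_i(t_i)\in\Delta_i\}.
\]

For every $j$, write $\pi$ for the projection from $\Omega_j$ to $S_j$. A CPS
$\nu_i$ on $\Omega_{-i}$ \emph{strongly believes} a Borel set
$C\subseteq\Omega_j$ if $\nu_i(C\times\Omega_{-i,j}|h)=1$ at every $h\in H_i$
with $\pi C\cap S_j(h)\neq\emptyset$. For a product event $E=\times_iE_i$, let
\begin{align*}
SB_i(E_{-i})&=\{(s_i,t_i):g_i(t_i)\text{ strongly believes }E_j
\text{ for every }j\neq i\},\\
CSB(E)&=\times_{i\in I}\bigl(E_i\cap SB_i(E_{-i})\bigr).
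\end{align*}
The iterates are $CSB^0(E)=E$, $CSB^{n+1}(E)=CSB(CSB^n(E))$, and
$CSB^\infty(E)=\bigcap_{n\geq0}CSB^n(E)$.\footnote{An empty product does not
determine its factors, but $CSB(\emptyset)=\emptyset$ for any choice of them.
So the iterates can always be computed factor by factor.}

\begin{theorem}[Catonini \cite{C17}]\label{main}
For all compact restrictions $(\Delta_i)_{i\in I}$ and all $n\geq0$,
\[
S_{R\Delta}^{n+1}=\mathrm{Proj}_S\,CSB^n\bigl([\Delta]\cap CSB^\infty(R)\bigr),
\qquad
S_{R\Delta}^{\infty}=\mathrm{Proj}_S\,CSB^\infty\bigl([\Delta]\cap
CSB^\infty(R)\bigr).
\]
\end{theorem}

The proof rests on the fact that the events about any one player are nested.
Without this, strong belief in the projections would not lift to types: two
disjoint events can have the same projection, and no CPS gives probability one
to both at the same information set. Ordering the hypotheses by priority is what
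makes the events nested.

\section{Finer epistemic priority orderings}

Catonini also considers several theories ranked by priority
\cite[Section 5]{C17}. For the present argument, more theories only lengthen
the chain. Fix compact sets of CPS's
$\Delta_i^1\supseteq\dots\supseteq\Delta_i^K$ and order the pairs
$(k,n)\in\{0,\dots,K\}\times\{0,1,\dots\}$ lexicographically. Put
$S_i^{0,n}=S_i^n$ and $S_i^{k,\infty}=\bigcap_nS_i^{k,n}$. For $k,n\geq1$, put
$S_i^{k,0}=S_i^{k-1,\infty}$, and let $S_i^{k,n}$ be the set of sequential best
replies to the CPS's in $\Delta_i^k$ that strongly believe $S_j^{l,q}$ for all
$j\neq i$ and $(l,q)<(k,n)$. On the epistemic side, put $G^0=R$ and
$G^k=[\Delta^k]\cap CSB^\infty(G^{k-1})$.

\begin{proposition}\label{finer}
For all $k\leq K$ and $n\geq0$, $S^{k,n+1}=\mathrm{Proj}_S\,CSB^n(G^k)$ and
$S^{k,\infty}=\mathrm{Proj}_S\,CSB^\infty(G^k)$.
\end{proposition}

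Since termination of the procedures is never used, the argument also applies to
infinite strategy sets, such as those studied in \cite{BT}.

\begin{proposition}\label{infinite}
Replace finiteness of the game by the following assumptions: each $S_i$ is
compact metrizable, each $H_i$ is countable, the sets $S_j(h)$ and $S_{-i}(h)$
are clopen, and the best reply correspondences $\rho$ have closed graphs. Then
Theorem \ref{main} and Proposition \ref{finer} still hold.
\end{proposition}

\section{Appendix}

A \emph{chain} is a nonempty family of sets totally ordered by inclusion.

\begin{lemma}\label{chain}
For each player $j$, let $\mathcal C_j$ be a chain of closed subsets of
$\Omega_j$.
\begin{enumerate}
\item[(a)] $\pi\bigl(\bigcap_{C\in\mathcal C_j}C\bigr)
=\bigcap_{C\in\mathcal C_j}\pi C$.
\item[(b)] A CPS $\mu_i$ on $S_{-i}$ strongly believes $\pi C$ for all
$C\in\mathcal C_j$, $j\neq i$, if and only if $\mu_i=f_i(t_i)$ for a type $t_i$
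such that $g_i(t_i)$ strongly believes all $C\in\mathcal C_j$, $j\neq i$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Fix $s_j$. The members of $\mathcal C_j$ that meet
$\{s_j\}\times T_j$ cut it in nested, nonempty, compact sets. Hence some point
$\sigma_j(s_j)\in\{s_j\}\times T_j$ belongs to all of them. This defines a map
$\sigma_j:S_j\to\Omega_j$ with $\pi\circ\sigma_j=\mathrm{id}$ and
\begin{equation}\label{key}
\sigma_j^{-1}(C)=\pi C\qquad\text{for every }C\in\mathcal C_j.
\end{equation}

(a) By \eqref{key},
$\bigcap\pi C=\sigma_j^{-1}(\bigcap C)\subseteq\pi(\bigcap C)\subseteq\bigcap\pi C$.

(b) Strong belief in $C$ and in $\pi C$ constrain the same information sets. So
``if'' follows from $C\subseteq\pi C\times T_j$. For ``only if'', let
$\sigma=\times_{j\neq i}\sigma_j$ and
$\nu_i(A|h)=\mu_i(\sigma^{-1}(A)|h)$. Inverse images preserve inclusions, and
$\sigma^{-1}(Q\times T_{-i})=Q$ for every $Q\subseteq S_{-i}$. Thus $\nu_i$
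inherits the CPS axioms from $\mu_i$, and its marginal is $\mu_i$. By
\eqref{key},
\[
\nu_i(C\times\Omega_{-i,j}|h)=\mu_i(\pi C\times S_{-i,j}|h)
\qquad(C\in\mathcal C_j,\ h\in H_i),
\]
so $\nu_i$ strongly believes each $C$. As $g_i$ is onto, $\nu_i=g_i(t_i)$ for
some $t_i$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} Name the factors of the events
in the theorem as follows, with $n\geq1$:
\begin{align*}
E_i^0&=\Omega_i, & E_i^1&=R_i, &
E_i^{n+1}&=E_i^n\cap SB_i(E_{-i}^n), & E_i^\infty&=\textstyle\bigcap_nE_i^n,\\
F_i^0&=E_i^\infty, & F_i^1&=[\Delta_i]\cap E_i^\infty, &
F_i^{n+1}&=F_i^n\cap SB_i(F_{-i}^n), & F_i^\infty&=\textstyle\bigcap_nF_i^n.
\end{align*}
Then $CSB^n([\Delta]\cap CSB^\infty(R))=\times_iF_i^{n+1}$ for all $n\geq0$. The
projection of a product is the product of the projections, so it suffices to
show that $\pi F_i^n=S_{i,R\Delta}^n$ for all $i$ and $n\leq\infty$.

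The sets $E_i^0\supseteq E_i^1\supseteq\dots\supseteq F_i^0\supseteq
F_i^1\supseteq\cdots$ form a chain, and they are closed. Indeed, $R_i$ and
$[\Delta_i]$ are closed because $f_i$ is continuous, $\rho$ is defined by weak
linear inequalities, and $\Delta_i$ is compact. The rest follows by taking
intersections, since $\{t_i:g_{i,h}(t_i)(A)=1\}$ is closed for closed $A$, by
continuity of $g_i$ and the portmanteau theorem.

Unrolling the definitions, for $1\leq n<\infty$:
\begin{itemize}
\item $(s_i,t_i)\in E_i^n$ if and only if $s_i\in\rho(f_i(t_i))$ and $g_i(t_i)$
strongly believes $E_j^q$ for all $j\neq i$ and $q<n$;
\item $(s_i,t_i)\in F_i^n$ if and only if $s_i\in\rho(f_i(t_i))$,
$f_i(t_i)\in\Delta_i$, and, for all $j\neq i$, $g_i(t_i)$ strongly believes
$F_j^q$ for all $q<n$ and $E_j^q$ for all $q\in\mathbb N$.
\end{itemize}
The requirements with $q=0$ have been added at no cost. For $E_j^0=\Omega_j$
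this is clear. If $\pi F_j^0$ meets $S_j(h)$, then so does every $\pi E_j^q$;
hence every $E_j^q$ has probability one at $h$, and so does their countable
intersection $F_j^0$.

Now apply Lemma \ref{chain}(b) to the two descriptions. The first says that
$s_i\in\pi E_i^n$ exactly when some $\mu_i$ satisfies R1 and R2 with
$\pi E_j^q$ in place of $S_j^q$. Since $\pi E_i^0=S_i^0$, induction gives
$\pi E_i^n=S_i^n$ for all finite $n$, and Lemma \ref{chain}(a) gives
$\pi F_i^0=S_i^\infty=S_{i,R\Delta}^0$. The second then says that
$s_i\in\pi F_i^n$ exactly when some $\mu_i\in\Delta_i$ satisfies S1--S3 with
$\pi F_j^q$ in place of $S_{j,R\Delta}^q$. Induction gives
$\pi F_i^n=S_{i,R\Delta}^n$ for all finite $n$, and Lemma \ref{chain}(a) gives
$\pi F_i^\infty=S_{i,R\Delta}^\infty$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{finer}.} Put $E_i^{0,n}=E_i^n$ and
$E_i^{k,\infty}=\bigcap_nE_i^{k,n}$. For $k,n\geq1$, put
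\[
E_i^{k,0}=E_i^{k-1,\infty},\qquad E_i^{k,1}=[\Delta_i^k]\cap E_i^{k,0},\qquad
E_i^{k,n+1}=E_i^{k,n}\cap SB_i(E_{-i}^{k,n}).
\]
These sets are closed, they decrease in the lexicographic order, and
$CSB^n(G^k)=\times_iE_i^{k,n+1}$. For $k,n\geq1$, unrolling as above shows that
$(s_i,t_i)\in E_i^{k,n}$ if and only if $s_i\in\rho(f_i(t_i))$,
$f_i(t_i)\in\Delta_i^k$, and $g_i(t_i)$ strongly believes $E_j^{l,q}$ for all
$j\neq i$ and $(l,q)<(k,n)$. Starting from $\pi E_i^{0,n}=S_i^n$, lexicographic
induction gives $\pi E_i^{k,n}=S_i^{k,n}$: use Lemma \ref{chain}(a) when $n=0$
and Lemma \ref{chain}(b) when $n\geq1$. Part (a) also covers $n=\infty$.
$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{infinite}.} Finiteness served only
to make $R_i$ closed, and to make the projections and the maps $\sigma_j$
measurable. Now $R_i$ is closed by the assumption on $\rho$, and projections of
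closed sets are compact. Every chain used above is countable, say
$\mathcal C_j=\{C_1,C_2,\dots\}$ in any order. It remains to find a Borel
$\sigma_j$ that satisfies \eqref{key} for such a chain.

I use the following selection theorem \cite[Proposition 7.33]{BeS}. If $X$ is
metrizable, $T$ is nonempty compact metrizable, and $w:X\times T\to\mathbb R$
is upper semicontinuous, then some Borel $\tau:X\to T$ satisfies
$w(x,\tau(x))=\max_tw(x,t)$ for all $x$.

Take $X=S_j$, $T=T_j$, and $w=\sum_m2^{-m}\mathbf 1_{C_m}$, which is upper
semicontinuous as a uniform limit of such functions. The point chosen in the
proof of Lemma \ref{chain} maximizes every term of this sum on
$\{s_j\}\times T_j$. Hence every maximizer of $w$ on that set maximizes every
term, and so lies in each $C_m$ that meets it. Thus
$\sigma_j(s_j)=(s_j,\tau(s_j))$ is Borel and satisfies \eqref{key}.
$\blacksquare$

\end{document}
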